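# A short proof of Eftekhary's skein exact triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eftekhary constructed exact triangles in link Floer homology for links that differ by $0$, $1$ and $2n+1$ half-twists, and more generally for "exact" rational tangles. We give a short proof, with gradings, for any number $k\ge2$ of half-twists, and show that this covers every exact tangle. The proof reduces to a count of Euclidean triangles in a strip.

## 1. The theorem

We work over $\mathbb F=\mathbb F_2$. For a pointed oriented link $\mathcal K=(K,\mathbf w,\mathbf z)$ in $S^3$, the group $\widehat{HFK}(\mathcal K)$ is defined by counting discs that avoid all basepoints. Its bigrading is
$$\deg=(M,A)=\bigl(M_{\mathbf w},\tfrac12(M_{\mathbf w}-M_{\mathbf z})\bigr).$$
Each Maslov grading is normalized so that $\widehat{HF}$, computed with that set of basepoints alone, has top degree $0$. Shifting these gradings by constants that depend only on the number of basepoints does not affect the theorem.

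Fix a ball $B\subset S^3$ and points $p_1,p_2,q_1,q_2\in\partial B$. Let $R_k\subset B$ be the two-strand braid with $k$ positive half-twists, oriented from the $p_i$ to the $q_i$. A *skein triple of type* $(R_0,R_1,R)$ consists of pointed oriented links $\mathcal K_0,\mathcal K_1,\mathcal K_2$ that agree outside $B$ and meet $B$ in $R_0,R_1,R$. They have the same basepoints, with $p_i\in\mathbf w$, $q_i\in\mathbf z$ and none in the interior of $B$. Let $W_r$ be the vector space with one generator in each degree $(1,1),\dots,(r,r)$.

**Theorem.**

**(a)** *Let $k\ge2$. There are grading shifts $V_0$ of $W_{k-1}$ and $V_1$ of $W_k$, depending only on $k$, such that every skein triple of type $(R_0,R_1,R_k)$ has an exact triangle*
$$\widehat{HFK}(\mathcal K_0)\otimes V_0\xrightarrow{\ \mathfrak f\ }\widehat{HFK}(\mathcal K_1)\otimes V_1\xrightarrow{\ \mathfrak g\ }\widehat{HFK}(\mathcal K_2)\xrightarrow{\ \mathfrak h\ }\widehat{HFK}(\mathcal K_0)\otimes V_0,$$
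*where $\mathfrak f,\mathfrak g,\mathfrak h$ have degrees $(0,0)$, $(0,0)$, $(-1,0)$.*

**(b)** *Every exact rational tangle in the sense of [E] is $R_k$ for some $k\ge2$.*

The definition of exactness is recalled in §5. Parts (a) and (b) together give Eftekhary's main theorem [E, Theorem 1.2]. The case $k=2n+1$ of (a) gives [E, Theorem 1.3].

### Previous work and what is new

The case $k=2$ is the oriented skein triangle of Ozsváth and Szabó [OS3]. Manolescu [M] proved an unoriented triangle. Zibrowius [Z] used bordered sutured theory to reprove both, and to obtain a different family relating $-n$, $n$ and $0$ half-twists. Eftekhary and Souri [ES] have computed the triangle products for triples of rational curves on the four-punctured sphere.

The only proof of Eftekhary's theorem that I know of is the one in [E]. It shows that three compositions vanish, and then evaluates quadrilateral maps at all three vertices, using the minus theory and auxiliary triangles that cover a basepoint. Pentagon maps supply the remaining homotopies. A separate computation shows that $R_{2n+1}$ is exact.

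The proof here needs only one vanishing composition, which follows from a symmetry. Exactness is then tested on one vertical and one horizontal arc, where the maps are bijections of bases. No quadrilateral map is evaluated. We use no pentagons, minus theory, bordered gluing theorem, earlier skein triangle or lemma of [E]. Part (b) and the even cases $k\ge4$ are not stated in [E]. Our $\mathfrak g$ and $\mathfrak h$ are triangle maps. Our $\mathfrak f$ is a connecting homomorphism, which we do not compare with the formula in [E, §4].

Deducing an exact triangle from a sequence that is short exact to leading order in area is the method of Ozsváth–Szabó [OS2, §9] and Seidel [S]. Testing against arcs is an idea from bordered Floer theory, as in [Z]. Our cycles are modelled on those of [E]. Nahm [N] also uses an involution to make triangle counts vanish, in his work on surgery triangles.

### Standard facts

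Write $C(\cdot,\cdot)$ for Floer complexes. Until §5, all polygons that are counted avoid the basepoints. A diagram is *admissible* if every nonzero periodic domain avoiding the basepoints has both positive and negative multiplicities. We use three foundational facts; see [OS1, OS4, L], and [Ze] for gradings.

**(F1) Associativity.** In an admissible diagram, counting triangles gives chain maps $F\colon C(\boldsymbol\alpha,\boldsymbol\beta)\otimes C(\boldsymbol\beta,\boldsymbol\gamma)\to C(\boldsymbol\alpha,\boldsymbol\gamma)$. For cycles $\theta,\eta$, counting quadrilaterals gives a chain homotopy between $F(F(\cdot\otimes\theta)\otimes\eta)$ and $F(\cdot\otimes F(\theta\otimes\eta))$. Every polygon counted has a nonnegative domain.

**(F2) Riemann mapping theorem.** With one curve in each system, the bigons and triangles counted are the immersed ones with convex corners and sides in clockwise order. If a domain lies in a disjoint union of subsurfaces, each containing one coordinate of each corner, its moduli space is the product of those of the pieces.

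**(F3) Gradings.** Suppose $\boldsymbol\beta$ and $\boldsymbol\gamma$ become related by isotopies and handleslides when $\mathbf z$ is forgotten, and also when $\mathbf w$ is forgotten. Then an index-zero triangle avoiding the basepoints, with inputs $\mathbf x,\mathbf y$, has output of degree $\deg\mathbf x+\deg\mathbf y$. This is the grading formula for handleslide maps, applied to $M_{\mathbf w}$ and to $M_{\mathbf z}$.

## 2. The computation in the plane

Call the points of $(\frac12,\frac12)+\mathbb Z^2$ *punctures*. The half-turns about them generate a group whose translation subgroup is $2\mathbb Z^2$. The quotient of $\mathbb R^2$ by this group is the pillowcase $S$, a sphere with four punctures. The unit segments joining neighbouring punctures project to four *seams*, two vertical and two horizontal.

Identify $S$ with $\partial B$, oriented as the boundary of the complement of $B$. A rational tangle is determined by the curve in $S$ that bounds a disc separating its strands. This curve is the image of a line of rational slope. Seen from outside $B$, with the braid drawn vertically, $R_j$ has direction $(j,1)$. Applying the orientation-reversing map $(x,y)\mapsto(x,x-y)$, we choose the identification so that $R_j$ has direction $(j,j-1)$. The curves of $R_0,R_1,R_k$ are then:

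- $\beta_0$, the image of the vertical lines $x\in\mathbb Z$;
- $\beta_1$, the image of the horizontal lines $y\in\mathbb Z$;
- $\beta_2$, the image of the line $\ell$ through $(0,0)$ and $(k,k-1)$.

Each separates $p_1$ from $p_2$ and $q_1$ from $q_2$, so (F3) applies to them.

Polygons that avoid the punctures lift to the plane. Hence there are no such bigons between straight curves, and the triangles are the Euclidean triangles containing no puncture. The sides of a Euclidean triangle are in clockwise order exactly when their slopes increase cyclically, as $\infty,\,0,\,\frac{k-1}{k}$ do.

We remove triple points by translating $\ell$ slightly. No line crosses a puncture during this move. We may therefore count in the unperturbed picture, treating a triple point as a tiny triangle.

The map $(x,y)\mapsto(-x,-y)$ induces an orientation-preserving involution $\iota$ of $S$. It preserves each $\beta_\kappa$, swaps the two vertical seams, and swaps the two horizontal seams. It fixes both points of $\beta_0\cap\beta_1$, namely the image $o$ of the points $(j,j)$ and the image $o'$ of the points $(j,j-1)$.

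Let $\sigma\subset\ell$ be the segment from $(0,0)$ to $(k,k-1)$. The segment $-\sigma\cup\sigma$ runs once around $\beta_2$. The key observation is:

$$\text{The interior of }\sigma\text{ lies in the strip }0<x-y<1,\text{ which contains no puncture.}\tag{$*$}$$

The points of $\beta_1\cap\beta_2$ are the images $u_i$ of $\ell\cap\{y=i\}$, with $i$ taken modulo $2k-2$. The points of $\beta_2\cap\beta_0$ are the images $v_j$ of $\ell\cap\{x=j\}$, with $j$ taken modulo $2k$. The involution negates these indices. Form the orbit sums
$$\theta_0=u_0,\qquad \theta_i=u_i+u_{-i}\quad(0<i<k-1),\qquad \theta_{k-1}=u_{k-1},$$
$$\eta_j=v_j+v_{-j}\quad(1\le j\le k-1).$$
Let $V_1$ have basis $s_0,\dots,s_{k-1}$ and let $V_0$ have basis $t_1,\dots,t_{k-1}$. Put
$$g(c\otimes s_i)=F(c\otimes\theta_i),\qquad h(c)=\sum_j F(c\otimes\eta_j)\otimes t_j.\tag{1}$$
For a seam $e$, let $C(e,\beta_\kappa)$ be the vector space with basis $e\cap\beta_\kappa$. Formula (1) makes sense on these spaces, with $F$ counting triangles that have one side on $e$.

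**Lemma 1.**

1. $F(\theta_i\otimes\eta_j)=0$ *for all $i,j$.*
2. *For every seam $e$, the following sequence is exact:*
$$0\to C(e,\beta_1)\otimes V_1\xrightarrow{\ g\ }C(e,\beta_2)\xrightarrow{\ h\ }C(e,\beta_0)\otimes V_0\to0 .$$
3. *The $\theta_i$ and $\eta_j$ are homogeneous. With the gradings $\deg s_i=\deg\theta_i$ and $\deg t_j=(-1,0)-\deg\eta_j$, the spaces $V_1$ and $V_0$ are shifts of $W_k$ and $W_{k-1}$.*

*Proof.* **1.** The involution fixes $\theta_i$ and both possible outputs $o,o'$. It therefore matches the triangles counted by $F(\theta_i\otimes v_j)$ with those counted by $F(\theta_i\otimes v_{-j})$, and the two terms cancel.

**2.** Suppose $e$ is vertical. It misses $\beta_0$ and meets $\beta_1$ in one point $c$. The segment $\sigma$ crosses vertical seams at the points $a_i$ with $x=i+\frac12$, for $0\le i\le k-1$. Since $\iota$ swaps the vertical seams, $e\cap\beta_2$ consists of one point from each pair $\{a_i,\iota a_i\}$.

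By $(*)$, the lifted seam through $a_i$ is $\{i+\frac12\}\times[i-\frac12,i+\frac12]$. The only lift of $\beta_1$ that it meets is $y=i$. So exactly one triangle with sides on a seam, $\beta_1$ and $\beta_2$ has a corner at $a_i$, and its $\beta_1\beta_2$ corner is $u_i$. This triangle is clockwise, and its interior lies in the strip, so it counts. Applying $\iota$ gives the unique triangle at $\iota a_i$, with corner $u_{-i}$. Thus $g(c\otimes s_i)$ is the point of the $i$th pair that lies on $e$, and $g$ is an isomorphism.

Suppose $e$ is horizontal. It misses $\beta_1$ and meets $\beta_0$ in one point $c$. Now $e\cap\beta_2$ consists of one point from each pair $\{b_j,\iota b_j\}$, where $b_j\in\sigma$ has $y=j-\frac12$ and $1\le j\le k-1$. By $(*)$, the only lift of $\beta_0$ meeting the lifted seam through $b_j$ is $x=j$. As before, exactly one triangle with sides on a seam, $\beta_2$ and $\beta_0$ has a corner at $b_j$. It counts, and its $\beta_2\beta_0$ corner is $v_j$. So $h$ sends the point of the $j$th pair on $e$ to $c\otimes t_j$, and $h$ is an isomorphism.

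**3.** A grid square projects to a bigon between $o$ and $o'$ containing one puncture. Hence $\delta=\deg o-\deg o'$ equals $\pm(1,1)$. For $1\le j\le k-1$, the segment $\sigma$ and the grid lines bound two triangles with corners
$$u_{j-1},\ v_j,\ (j,j-1)\qquad\text{and}\qquad u_j,\ v_j,\ (j,j).$$
Both have interior in the strip. Applying (F3) to them and to their images under $\iota$ gives
$$\deg u_{\pm(j-1)}+\deg v_{\pm j}=\deg o',\qquad \deg u_{\pm j}+\deg v_{\pm j}=\deg o .$$
So $\deg u_{\pm j}=\deg u_0+j\delta$ and $\deg v_{\pm j}=\deg o-\deg u_0-j\delta$. ∎

## 3. A Heegaard diagram and a filtration

Fix a skein triple of type $(R_0,R_1,R_k)$. We start with the usual diagram. Take $B$ together with neighbourhoods of the other arcs of the link that run from $\mathbf w$ to $\mathbf z$. Join them by enough tunnels to obtain the handlebody $H_\beta$ of a Heegaard splitting $S^3=H_\alpha\cup_\Sigma H_\beta$, with the remaining arcs trivial in $H_\alpha$. Attach the tunnels to $B$ very near $p_1$, so that $\Sigma=S\#\Sigma'$ with the neck near $p_1$. If $\boldsymbol\beta'\subset\Sigma'$ consists of the meridians of the tunnels, then $\mathcal K_\kappa$ has a diagram
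$$(\Sigma,\ \boldsymbol\alpha,\ \boldsymbol\beta'\cup\{\beta_\kappa\},\ \mathbf w,\ \mathbf z),$$
with the same $\boldsymbol\alpha$ for $\kappa=0,1,2$.

Let $P$ be $S$ minus four tiny discs about the punctures, the disc about $p_1$ containing the neck. Let $X\subset\Sigma$ be the disjoint union of $P$ and thin annuli about the curves of $\boldsymbol\beta'$. Then $X$ is a regular neighbourhood of the graph $\Gamma=\beta_0\cup\beta_1\cup\boldsymbol\beta'$, and **every component of $\Sigma\setminus X$ contains a basepoint**.

Isotope $\boldsymbol\alpha$, avoiding the basepoints, so that:

- **(i)** every component of $\Sigma\setminus\boldsymbol\alpha$ meets every component of $\Sigma\setminus X$;
- **(ii)** $\boldsymbol\alpha$ meets $P$ in straight arcs parallel and very close to the seams, and meets each annulus in arcs running straight across it.

To do this, first achieve (i) by finger moves and make $\boldsymbol\alpha$ transverse to $\Gamma$, missing its two vertices. Then $\boldsymbol\alpha$ meets a thin neighbourhood of $\Gamma$ in arcs that cross its edges. Expand this neighbourhood onto $X$ by an ambient isotopy. This preserves (i). It also gives (ii), because the four seams are dual to the four edges of $\beta_0\cup\beta_1$.

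Finally, replace $\boldsymbol\beta'$ by three small Hamiltonian translates, any two of which meet twice in each annulus. This gives systems $\boldsymbol\beta_0,\boldsymbol\beta_1,\boldsymbol\beta_2$, each with one curve in each component of $X$. Put $C_\kappa=C(\boldsymbol\alpha,\boldsymbol\beta_\kappa)$.

**Lemma 2.** *The diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta_0,\boldsymbol\beta_1,\boldsymbol\beta_2,\mathbf w,\mathbf z)$ is admissible. There is a real function $E$ on the generators of $C_0,C_1,C_2$ with the following property. If a polygon has a nonnegative domain avoiding the basepoints, and its $\alpha$-side runs from $\mathbf x$ to $\mathbf y$, then $E(\mathbf y)\le E(\mathbf x)$. Equality holds exactly when the domain is supported in $X$.*

*Proof.* Write $n(\phi)$ for the total multiplicity of a 2-chain $\phi$ at the basepoints. Give $X$ area zero. For components $Y$ of $\Sigma\setminus\boldsymbol\alpha$ and $Z$ of $\Sigma\setminus X$, spread area $n(Y)n(Z)/n(\Sigma)$ over $Y\cap Z$ with positive density. This is possible by (i). Summing gives $\operatorname{area}(Y)=n(Y)$ and $\operatorname{area}(Z)=n(Z)$.

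Let $\phi$ be a domain avoiding the basepoints whose $\alpha$-boundary $\partial_\alpha\phi$ is a cycle. We claim that $\operatorname{area}(\phi)=0$. The rest of $\partial\phi$ is a cycle in $X$, and so bounds in $H_\beta$. Thus $\partial_\alpha\phi$ bounds in both handlebodies. Their union is $S^3$, so by Mayer–Vietoris it bounds in $\Sigma$. Write $\partial_\alpha\phi=\partial\phi'$, where $\phi'$ is a combination of the $Y$'s. Then $\phi-\phi'$ has constant multiplicity on each $Z$. So area agrees with $n$ on both $\phi'$ and $\phi-\phi'$, and $\operatorname{area}(\phi)=n(\phi)=0$.

It follows that the area of any domain $\phi$ avoiding the basepoints is a linear function of the 0-chain $\partial\partial_\alpha\phi$. Extend this function linearly to all 0-chains and call it $-E$. For a polygon as in the statement, $\partial\partial_\alpha\phi=\mathbf y-\mathbf x$, so $\operatorname{area}(\phi)=E(\mathbf x)-E(\mathbf y)$. This proves the assertion about $E$.

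By the claim, a nonnegative periodic domain avoiding the basepoints is supported in $X$. It has no $\alpha$-boundary, since every $\alpha$-curve leaves $X$. It vanishes in the annuli because the translates are Hamiltonian. In $P$ it is a multiple of the difference of two discs in $S$ containing the same pair of punctures, one bounded by $\beta_2$ and the other by $\beta_0$ or $\beta_1$. These curves cross, so the difference takes both signs. Hence the domain is zero. ∎

## 4. Proof of part (a)

**The maps.** For each ordered pair of $\beta$-systems, let $\Theta$ be the tuple of top-degree intersection points in the annuli. For $c\in\beta_\kappa\cap\beta_\lambda$ we have $\deg(c\times\Theta)=\deg c$. Indeed, the extra curves only add split unknots and $S^1\times S^2$ summands, and $\Theta$ is their top generator.

A polygon that has only $\beta$-sides and avoids the basepoints is supported in $X$, so (F2) applies to it. There are no bigons in $P$, and the two bigons in each annulus cancel. Hence $\theta_i\times\Theta$ and $\eta_j\times\Theta$ are cycles. Their triangle products vanish by Lemma 1(1).

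Using these cycles in (1) gives chain maps
$$C_1\otimes V_1\xrightarrow{\ g\ }C_2\xrightarrow{\ h\ }C_0\otimes V_0 .$$
Grade $V_0$ and $V_1$ as in Lemma 1(3); these gradings depend only on $k$. By (F3), $g$ has degree $(0,0)$ and $h$ has degree $(-1,0)$. By (F1),
$$hg=dQ+Qd,$$
where $Q$ counts quadrilaterals. We keep only the component of $Q$ of degree $(0,0)$, which satisfies the same equation. Form the complex
$$T=(C_1\otimes V_1)\oplus C_2\oplus(C_0\otimes V_0),\qquad D(a,b,c)=(da,\ ga+db,\ Qa+hb+dc).$$

**The complex $T$ is acyclic.** By Lemma 2, $E$ defines a finite filtration of $T$. The associated graded differential has components $d^0,g^0,h^0,Q^0$, which count only polygons supported in $X$. It suffices to show that this differential is acyclic.

A generator of $C_\kappa$ is specified by two pieces of data:

- one $\alpha$-arc in each component of $X$, with each $\alpha$-curve used once;
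- a point of $e\cap\beta_\kappa$, where $e$ is the arc chosen in $P$.

Polygons supported in $X$ preserve the chosen arcs, and by (F2) we count bigons and triangles one component at a time. By (ii), no bigon in $X$ has an $\alpha$-side, so $d^0=0$. In each annulus there is exactly one triangle with a side on the chosen arc and a corner at $\Theta$, the usual small triangle. Therefore
$$0\to C_1\otimes V_1\xrightarrow{\ g^0\ }C_2\xrightarrow{\ h^0\ }C_0\otimes V_0\to0$$
is a direct sum, over the choices of arcs, of the sequences in Lemma 1(2). So it is exact.

Let $(a,b,c)$ be a cycle in the associated graded complex. Then $g^0a=0$, so $a=0$. Next $h^0b=0$, so $b=g^0a'$ for some $a'$. Since $h^0$ is onto, we can choose $b'$ with $h^0b'=c+Q^0a'$. Then $(a,b,c)$ is the boundary of $(a',b',0)$. Hence $T$ is acyclic.

**The triangle.** The complex $T$ is the mapping cone of
$$(Q,h)\colon\operatorname{Cone}(g)\to C_0\otimes V_0 .$$
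This map is therefore a quasi-isomorphism. It has degree $(-1,0)$ and restricts to $h$ on $C_2$. Substituting it into the long exact sequence of $\operatorname{Cone}(g)$ gives the exact triangle, with $\mathfrak g=g_*$ and $\mathfrak h=h_*$. The map $\mathfrak f$ is $(Q,h)_*^{-1}$ followed by the connecting map, which has degree $(-1,0)$. So $\mathfrak f$ has degree $(0,0)$. ∎

## 5. Proof of part (b)

We recall [E, Definition 3.3]. Let $R$ be a rational tangle from the $p_i$ to the $q_i$, with straight curve $\gamma\subset S$. It is a standing assumption of [E, §3.1] that $R\ne R_0,R_1$.

For two of the curves $\beta_0,\beta_1,\gamma$, the complex $C(\cdot,\cdot)$ has zero differential. Let $\partial$ be the differential on it in which bigons may cover $q_1,q_2$. Its homology is $\widehat{HF}$ of $S^3$ with two basepoints, which is two-dimensional. Let $\mathbf 1$ represent the top class. The tangle $R$ is *exact* if $F(\cdot\otimes\mathbf 1)$, with $\mathbf 1\in C(\beta_0,\beta_1)$, induces an isomorphism
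$$C(\gamma,\beta_0)/\ker\partial\ \longrightarrow\ C(\gamma,\beta_1)/\langle\operatorname{im}\partial,\mathbf 1\rangle .\tag{2}$$

Let $\gamma$ have primitive direction $(a,b)$, with $a>0$ and $b\ne0$. The spaces $C(\gamma,\beta_0)$ and $C(\gamma,\beta_1)$ have dimensions $2a$ and $2|b|$, so $\partial$ has ranks $a-1$ and $|b|-1$ on them. The two sides of (2) thus have dimensions $a-1$ and $|b|$.

If $R$ is exact, then $a-1=|b|\ge1$ and $F\ne0$. So some triangle with sides on $\gamma,\beta_0,\beta_1$ is clockwise. The slopes $b/a,\infty,0$ then increase cyclically, which means $b>0$. Hence $(a,b)=(a,a-1)$ with $a\ge2$, and $R=R_a$. ∎

**Remark.** In [E, Theorem 4.3] the coefficient spaces are written as $C(\beta_2,\beta_0)/\ker\partial$ and $\ker\partial\subset C(\beta_1,\beta_2)$. These agree with ours up to shift. In our conventions the two diagrams present the four-pointed torus links $T_{2,-k}$ and $T_{2,k-1}$. Their well-known Floer homologies each lie on one diagonal, with dimensions $1,2,\dots,2,1$ in Maslov degrees $-1,\dots,k-1$ and $1-k,\dots,0$ respectively. The homology of $\partial$ has one generator in each of the degrees $0$ and $-1$. Counting dimensions from the top degree down shows that the quotient is a shift of $W_{k-1}$ and the kernel is a shift of $W_k$.

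## References

- **[E]** E. Eftekhary, *Skein exact triangles in knot Floer homology*, arXiv:2509.08317.
- **[ES]** E. Eftekhary and M. Souri, *Holomorphic triangles in the Heegaard Floer pillowcase*, arXiv:2610.21153.
- **[L]** R. Lipshitz, *A cylindrical reformulation of Heegaard Floer homology*, Geom. Topol. 10 (2006).
- **[M]** C. Manolescu, *An unoriented skein exact triangle for knot Floer homology*, Math. Res. Lett. 14 (2007).
- **[N]** G. Nahm, *Rational surgery exact triangles in Heegaard Floer homology*, arXiv:2601.06654.
- **[OS1]** P. Ozsváth and Z. Szabó, *Holomorphic disks and topological invariants for closed three-manifolds*, Ann. of Math. 159 (2004).
- **[OS2]** P. Ozsváth and Z. Szabó, *Holomorphic disks and three-manifold invariants: properties and applications*, Ann. of Math. 159 (2004).
- **[OS3]** P. Ozsváth and Z. Szabó, *Holomorphic disks and knot invariants*, Adv. Math. 186 (2004).
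- **[OS4]** P. Ozsváth and Z. Szabó, *Holomorphic disks, link invariants and the multi-variable Alexander polynomial*, Algebr. Geom. Topol. 8 (2008).
- **[S]** P. Seidel, *A long exact sequence for symplectic Floer cohomology*, Topology 42 (2003).
- **[Z]** C. Zibrowius, *Peculiar modules for 4-ended tangles*, J. Topol. 13 (2020).
- **[Ze]** I. Zemke, *Link cobordisms and absolute gradings on link Floer homology*, Quantum Topol. 10 (2019).
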